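\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\SS{\mathbb S}
\def\d{\mathrm d}\def\e{\mathrm e}\def\dd{\delta}\def\vv{\varepsilon}
\def\si{\sigma}\def\kk{\kappa}\def\bb{\beta}\def\nn{\nabla}\def\pp{\partial}
\def\Sch{\mathscr S}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\en}[1]{[\![#1]\!]}

\title{\bf The Exact Order of Approximation of Invariant Measures for Regime-Switching Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the weak order with which the Euler--Maruyama scheme approximates the invariant measure of a regime-switching diffusion that contracts only on average. Let $\kk$ be the supremum of those $p$ for which a homogeneous Lyapunov function gives contraction in the $p$-th moment. We prove that (i) the error on smooth observables has an expansion in integer powers of the stepsize up to every order below $\kk/2$, with degenerate multiplicative noise and state-dependent switching allowed; (ii) the threshold $\kk/2$ cannot be raised, even for linear, uniformly elliptic equations. The worst-case order of the scheme is therefore $\min\{1,\kk/2\}$, and Richardson extrapolation can reach every order below $\kk/2$ but in general none above it. The proof rests on a finite-time estimate in which each power of the stepsize costs two derivatives and two moments, instead of the usual four.
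\end{abstract}

\section{Introduction}

A regime-switching diffusion process (RSDP) is a Markov process $(X_t,\Lambda_t)$ on $E:=\R^n\times\SS$, where $\SS:=\{1,\dots,N\}$ and $N<\infty$. Its first component solves
\begin{equation}\label{sde}
\d X_t=b(X_t,\Lambda_t)\d t+\si(X_t,\Lambda_t)\d W_t,
\end{equation}
and its second component jumps from $i$ to $j\ne i$ at rate $q_{ij}(X_t)$. Background can be found in \cite{MY,YZ}. With $Q(x):=(q_{ij}(x))$, the Euler--Maruyama (EM) scheme with stepsize $\dd\in(0,1)$ is the Markov chain
\begin{equation}\label{em}
Y_{k+1}=Y_k+b(Y_k,I_k)\dd+\si(Y_k,I_k)\triangle W_k,\qquad
I_{k+1}\sim(\e^{\dd Q(Y_k)})_{I_k\,\cdot}\,,
\end{equation}
where $I_{k+1}$ is drawn independently of $\triangle W_k:=W_{(k+1)\dd}-W_{k\dd}$. For constant $Q$ one may take $I_k=\Lambda_{k\dd}$. We write $\pi$ and $\pi^\dd$ for the invariant measures of the RSDP and of the scheme.

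\smallskip

Switching can make a system ergodic although some of its regimes are expanding. Bao, Shao and Yuan \cite{BSY} asked when $\pi^\dd$ exists in this situation and whether it converges to $\pi$. Under an averaging condition they gave the Wasserstein rate $\dd^{p/2}$, for small $p<1$, when the noise is additive. Under a further mean-square condition they gave the rate $\dd^{1/2}$ for multiplicative noise. Later work covers superlinear coefficients \cite{LMYY,LX,YL} and, on finite time intervals, state-dependent rates \cite{Sh}. Where these papers give rates, they come from pathwise comparison and do not exceed $1/2$.

\smallskip

The classical theory predicts much more. For well-confined nondegenerate diffusions, Talay \cite{T} proved order one and Talay and Tubaro \cite{TT} obtained an expansion in $\dd$; see \cite{DF,MST} for the torus. The criterion of Crisan et al.\ \cite{CDO} for order one requires the decay of four derivatives of the semigroup and, for coefficients of linear growth, four moments. For RSDPs, Tretyakov \cite{Tr} proved order one when the noise is additive and nondegenerate and \emph{every} regime is dissipative. Sharma \cite{Sa} treats switching Hamiltonian dynamics under the same kind of dissipativity. Contraction on average lies outside these results, because the stationary law may then have only finitely many moments \cite{BGM,SY}, and only low moments of the derivative of the flow need decay. Two questions remain.
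\begin{enumerate}
\item[(i)] What is the true order of $\pi^\dd(f)-\pi(f)$ when the system contracts only on average?
\item[(ii)] How much of the Talay--Tubaro expansion survives?
\end{enumerate}
Both are answered by one number, the critical exponent $\kk$ of moment contraction defined in \eqref{kappa}. We prove that, for smooth $f$,
\begin{equation}\label{main}
\pi^\dd(f)=\pi(f)+\sum_{1\le j<a}\dd^j\pi_j(f)+O(\dd^a)\qquad\text{for every }a<\kk/2,
\end{equation}
and that in general no such formula holds for $a>\kk/2$. Thus the averaging condition does not imply order one, whereas mean-square contraction does, whatever the degeneracy of the noise. To our knowledge, \eqref{main} is new for $N=1$ as well.

\smallskip

Section \ref{s2} proves exponential ergodicity, uniformly in the stepsize, by a Harris-type argument in the manner of \cite{CH,HM,HMS}. Section \ref{s3} contains the main estimate. We take the modified generators of weak backward error analysis \cite{DF} and show that their most singular terms always contain a derivative along the noise. Bernstein's method, as applied by Oleinik to degenerate equations \cite[Section 3.2]{SV}, controls such a derivative at no cost. Section \ref{s4} proves \eqref{main} (Theorem \ref{exp}). Section \ref{s5} establishes sharpness for every switching chain and every admissible choice of contraction rates, first with a linear uniformly elliptic equation (Theorem \ref{ell}) and then with an equation whose invariant measure has all moments (Theorem \ref{deg}). Both examples use the fact that the EM scheme misses a curved invariant set by $\sqrt\dd$. Kebaier \cite{Ke} used this fact to obtain slow finite-time rates for observables of low regularity. Here the observables are smooth, and the loss comes from the infinite time horizon.

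\smallskip

The letters $C,c$ denote positive constants whose values vary. They do not depend on $\dd$ or on the starting point, and they depend on time only when this is indicated.

\section{Invariant Measure}\label{s2}

Put $\jb x:=(1+|x|^2)^{1/2}$. Let $\si_1,\dots,\si_m$ be the columns of $\si$, and set $Z_\nu:=\si_\nu\cdot\nn$. Derivatives always act on the continuous variable. The generator of the RSDP is
\[
Lf(x,i)=\Big(b\cdot\nn f+\frac12\sum_\nu\nn^2f[\si_\nu,\si_\nu]\Big)(x,i)+\sum_jq_{ij}(x)f(x,j),\qquad q_{ii}:=-\sum_{j\neq i}q_{ij}.
\]
Let $P_t$ be its semigroup and $K=K_\dd$ the transition operator of \eqref{em}. We write $C_b^\infty$ for the Fr\'echet space of functions on $E$ with bounded derivatives of all orders, $\Sch$ for the Schwartz functions on $E$, and $\|f\|_{BL}$ for the sum of the supremum norm and the Lipschitz constant in $x$. The following assumption is in force throughout.
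\begin{enumerate}
\item[({\bf R})] The functions $b(\cdot,i)$ and $\si(\cdot,i)$ are smooth, with bounded derivatives of all orders $\ge1$. Each $q_{ij}$ is smooth and bounded together with all its derivatives. For $i\ne j$, either $q_{ij}\equiv0$ or $\inf q_{ij}>0$. The matrix $Q(x)$ is irreducible.
\end{enumerate}
No ellipticity is required. Contraction in the $p$-th moment, $p>0$, is expressed as follows.
\begin{enumerate}
\item[({\bf A}$_p$)] There are $\eta>0$ and a function $V$ on $E$, smooth and positive for $z\neq0$, with $V(tz,i)=t^pV(z,i)$ for $t\ge0$, such that
\[
\bar b\cdot\nn V(z,i)+\frac12\sum_\nu\nn^2V(z,i)[\bar\si_\nu,\bar\si_\nu]+\sum_jq_{ij}(x)V(z,j)\le-\eta V(z,i)
\]
for all $x\ne y$ and $i\in\SS$. Here $z=x-y$, $\bar b=b(x,i)-b(y,i)$ and $\bar\si=\si(x,i)-\si(y,i)$.
\end{enumerate}
This condition is invariant under linear changes of coordinates. By concavity, $V^{q/p}$ verifies ({\bf A}$_q$) for $0<q<p$. We define
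\begin{equation}\label{kappa}
\kk:=\sup\{p>0:\ \text{({\bf A}$_p$) holds}\}.
\end{equation}

\begin{rem}\label{avg}
Let $Q$ be constant, with stationary distribution $\mu$, and let $\bb\in\R^N$ satisfy the averaging condition
\begin{equation}\label{av}
\sum_i\mu_i\bb_i<0.
\end{equation}
Let $-\eta_p$ be the Perron--Frobenius eigenvalue of $Q+\frac p2\mathrm{diag}(\bb)$, with positive eigenvector $\xi^{(p)}$. By the Feynman--Kac formula, $\E\exp(\frac p2\int_0^t\bb_{\Lambda_u}\d u)\asymp\e^{-\eta_pt}$. The function $p\mapsto\eta_p$ is concave, vanishes at $0$, and has slope $-\frac12\sum\mu_i\bb_i>0$ there; see \cite{BGM}. If $\max\bb_i>0$, it has a unique positive zero $\kk_0=\kk_0(Q,\bb)$. Otherwise it stays positive and we put $\kk_0=\infty$.

If $p<\kk_0$ and
\begin{equation}\tag{{\bf H}$_p$}
2z\cdot\bar b+\big(1\vee(p-1)\big)\|\bar\si\|^2\le\bb_i|z|^2,
\end{equation}
with $\|\cdot\|$ the Hilbert--Schmidt norm, then $V(z,i)=\xi^{(p)}_i|z|^p$ verifies ({\bf A}$_p$). The hypotheses of \cite[Sections 2 and 3]{BSY} include ({\bf H}$_2$) and \eqref{av}. These two give $\kk\ge\kk_0$ when $\kk_0\le2$. They give $\kk>2$ when $\kk_0>2$, since for $p>2$ condition ({\bf H}$_p$) holds with $\bb_i+C(p-2)$ in place of $\bb_i$.
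\end{rem}

\begin{rem}
Suppose that $b,\si$ are affine and $Q$ is constant, and let $F_t^i$ be the fundamental matrix of the linear part when $\Lambda_0=i$. If $\E\|F_t^i\|^p\to0$ for every $i$, then Khasminskii's function $V(z,i)=\int_0^T\E|F^i_tz|^p\d t$ (see \cite{Kh}) verifies ({\bf A}$_p$) for large $T$. Lemma \ref{mom} below gives the converse. In this case $\kk$ is exactly the point at which the moment Lyapunov exponent stops being negative.
\end{rem}

We shall use the thinning construction of the RSDP. Fix $\lambda>\sup_{x,i}|q_{ii}(x)|$ and put $\mathsf R(x):=\mathrm{Id}+Q(x)/\lambda$. Let $\tau_0=0$, and let $\tau_1<\tau_2<\cdots$ be the points of a Poisson process of rate $\lambda$. Let $\iota_0=i$, and let $\iota_1,\iota_2,\dots$ be uniform on $\SS$. These objects are independent of each other and of $W$. Set $\hat\Lambda_t=\iota_k$ on $[\tau_k,\tau_{k+1})$, let $\phi_t(x)$ be the flow of \eqref{sde} with $\hat\Lambda$ in place of $\Lambda$, and put
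\[
\rho_t(x):=\prod_{0<\tau_k\le t}N\,\mathsf R_{\iota_{k-1}\iota_k}(\phi_{\tau_k}(x)).
\]
Under $\rho_t(x)\P$, the pair $(\phi(x),\hat\Lambda)$ on $[0,t]$ is the RSDP started at $(x,i)$. Hence
\begin{equation}\label{rep}
P_tf(x,i)=\E[\rho_t(x)f(\phi_t(x),\hat\Lambda_t)].
\end{equation}
Apply the standard estimates for stochastic flows \cite[Chapter 4]{Ku} conditionally on $(\tau_k,\iota_k)$, and use the exponential moments of the Poisson law. For $t\le T$, $k,q\ge1$ and $w\in\R$ this gives
\begin{equation}\label{flow}
\E|\nn^k\phi_t(x)|^q+\E|\nn^{k-1}\rho_t(x)|^q\le C_T,\qquad\E\jb{\phi_t(x)}^w\le C_T\jb x^w.
\end{equation}
In particular, $P_t$ acts continuously on $C_b^\infty$ and on $\Sch$, locally uniformly in $t$. Under $\P$ itself, $(\phi,\hat\Lambda)$ is an RSDP whose rates all equal $\lambda/N$. We denote its generator by $\hat L$ and its semigroup by $\hat P_t$.

Given $(X,\Lambda)$ started at $(x,i)$, let $\tilde X$ solve \eqref{sde} from $y$ with the \emph{same} $W$ and the \emph{same} path $\Lambda$. Define $\tilde Y$ from $(Y,I)$ in the same way.

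\begin{lem}\label{mom}
Assume {\rm({\bf A}$_p$)}. For $0<q\le p$ and all small $\dd$,
\[
\E|Y_k-\tilde Y_k|^q\le C\e^{-ck\dd}|x-y|^q,\qquad\E\jb{Y_k}^q\le C(\e^{-ck\dd}\jb x^q+1).
\]
The same bounds hold for $X_t$ and $\tilde X_t$, with $t$ in place of $k\dd$.
\end{lem}

\begin{proof}
By Jensen's inequality we may take $q=p$. For $|z|=1$ and $u,v$ in bounded sets,
\[
\E V(z+\dd u+vW_\dd,j)=V(z,j)+\dd\Big(u\cdot\nn V+\frac12\sum_\nu\nn^2V[v_\nu,v_\nu]\Big)(z,j)+O(\dd^{3/2}).
\]
This is Taylor's formula on the event $|\dd u+vW_\dd|\le1/2$, whose complement has probability $O(\e^{-c/\dd})$. Since $\e^{\dd Q}=\mathrm{Id}+\dd Q+O(\dd^2)$, homogeneity and ({\bf A}$_p$) yield
\[
\E V(Y_1-\tilde Y_1,I_1)\le(1-\eta\dd/2)V(x-y,i).
\]
Iteration gives the first bound.

Let $\bar V$ be smooth, positive, and equal to $V$ for $|x|\ge1$. Taking $y=0$ in ({\bf A}$_p$) gives $L\bar V\le-\eta\bar V+C\jb x^{p-1}$. The same Taylor argument gives $K\bar V=\bar V+\dd L\bar V+O(\dd^{3/2}\jb x^p)$. Hence $K\bar V\le(1-\eta\dd/2)\bar V+C\dd$, and the second bound follows.

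For the diffusion, apply It\^o's formula to $V(X_t-\tilde X_t,\Lambda_t)$ and $\bar V(X_t,\Lambda_t)$, localize, and use Fatou's lemma. For $x\ne y$ the process $X-\tilde X$ does not hit $0$, because the coefficients are Lipschitz.
\end{proof}

\begin{thm}\label{erg}
Assume {\rm({\bf A}$_p$)}. The RSDP has a unique invariant probability measure $\pi$, and for all small $\dd$ the scheme has a unique invariant probability measure $\pi^\dd$. Moreover, $\pi(\jb x^p)+\pi^\dd(\jb x^p)\le C$, and
\[
|K^kf-\pi^\dd(f)|\le C\e^{-ck\dd}\jb x^p\|f\|_{BL},\qquad|P_tf-\pi(f)|\le C\e^{-ct}\jb x^p\|f\|_{BL}.
\]
\end{thm}

\begin{proof}
Put $s=(p\wedge1)/2$, $U(x)=\jb x^{p/2}$ and $t=k\dd$. A \emph{partial coupling} of two probability measures on $E$ is a measure $\Pi$ on pairs $((u,j),(u',j))$ with equal regimes whose marginals are dominated by the two given measures. Its \emph{cost} is $\int|u-u'|^s(U(u)+U(u'))\d\Pi$.

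\smallskip\noindent({\bf i}) A partial coupling. Let $\mathsf p_{ij}(x)=(\e^{\dd Q(x)})_{ij}$, and let $d\ge0$ be the length of a shortest path from $i$ to $j$ along nonzero rates. The series $\e^{\dd Q}=\e^{-\lambda\dd}\sum_l(\lambda\dd\mathsf R)^l/l!$ and ({\bf R}) give
\[
c\dd^d\le\mathsf p_{ij}\le C\dd^d,\qquad|\nn\mathsf p_{ij}|\le C\dd^{d\vee1},\qquad\e^{-\lambda\dd}\le\mathsf p_{ii}\le1.
\]
Therefore $|\log\mathsf p_{ij}(x)-\log\mathsf p_{ij}(y)|\le C(\dd+{\bf1}_{i\ne j})(1\wedge|x-y|)$. Up to step $k$, the law of the scheme started at $(y,i)$ is the law of $(\tilde Y,I)$ weighted by
\[
\prod_{l<k}\frac{\mathsf p_{I_lI_{l+1}}(\tilde Y_l)}{\mathsf p_{I_lI_{l+1}}(Y_l)}\ge\e^{-H},\qquad H:=C\sum_{l<k}(\dd+{\bf1}_{I_l\ne I_{l+1}})|Y_l-\tilde Y_l|^{2s}.
\]
A switch has conditional probability at most $\lambda\dd$, so Lemma \ref{mom} gives $\E H\le C|x-y|^{2s}$. The law of $((Y_k,I_k),(\tilde Y_k,I_k))$ under $\e^{-H}\P$ is a partial coupling of $K^k((x,i),\cdot)$ and $K^k((y,i),\cdot)$. By the Jensen and Cauchy--Schwarz inequalities and Lemma \ref{mom}, it satisfies
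\begin{equation}\label{pc}
\text{mass}\ge\e^{-C|x-y|^{2s}},\qquad\text{cost}\le C\e^{-ct}|x-y|^s(U(x)+U(y)).
\end{equation}

\noindent({\bf ii}) Contraction. For $\gamma\in(0,1]$ to be chosen, set
\[
|f|_*=\sup\frac{|f(x,i)-f(y,j)|}{2+\gamma U(x)+\gamma U(y)},\qquad[f]_*=\sup_{x\ne y,\,i}\frac{|f(x,i)-f(y,i)|}{|x-y|^s(U(x)+U(y))}.
\]
If a partial coupling of $K^k((x,i),\cdot)$ and $K^k((y,j),\cdot)$ has mass $1-\vv$, the two uncoupled remainders $\Xi_1,\Xi_2$ both have mass $\vv$. Hence
\begin{equation}\label{split}
|K^kf(x,i)-K^kf(y,j)|\le[f]_*\cdot\text{cost}+|f|_*\big(2\vv+\gamma\Xi_1(U)+\gamma\Xi_2(U)\big).
\end{equation}
For the coupling in \eqref{pc}, we have $\vv\le\sqrt\vv\le C|x-y|^s$. By Cauchy--Schwarz, $\Xi_1(U)+\Xi_2(U)\le C\sqrt\vv(U(x)+U(y))$. Thus
\begin{equation}\label{h1}
[K^kf]_*\le C\e^{-ct}[f]_*+C|f|_*.
\end{equation}

For large $t$, Lemma \ref{mom} gives $K^kU\le U/2+C_1$ with a fixed $C_1\ge1$. Suppose first that $U(x)+U(y)\le8C_1$. Entrywise, $\e^{\dd Q(\cdot)}\ge\e^{-\lambda\dd}\e^{\dd Q_-}$, where $Q_-$ has zero diagonal and off-diagonal entries $\inf q_{ij}$. By irreducibility and Markov's inequality, independent copies started at $(x,i)$ and $(y,j)$ are, after $\lceil1/\dd\rceil$ steps, both in regime $1$ and in a fixed ball with probability at least $c$. Continuing with \eqref{pc}, we obtain a partial coupling of cost at most $C\e^{-ct}$ and of mass at least some $m_0>0$ independent of $t$ and $\dd$.

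Take $\gamma=m_0/(2C_1)$. The last bracket in \eqref{split} is then at most $2-m_0+\frac\gamma2(U(x)+U(y))$. If instead $U(x)+U(y)>8C_1$, take $\Pi=0$; the bracket is at most $2+\frac{3\gamma}4(U(x)+U(y))$. So there is a fixed $\vartheta<1$ such that, for large $t$,
\begin{equation}\label{h2}
|K^kf|_*\le\vartheta|f|_*+C\e^{-ct}[f]_*.
\end{equation}
Choose $\vv_0$ small and then $t_0$ large. By \eqref{h1} and \eqref{h2}, $K^k$ contracts $|f|_*+\vv_0[f]_*$ by the factor $(1+\vartheta)/2$ whenever $t\ge t_0$. Consequently, for all $k$,
\begin{equation}\label{osc}
|K^kf(x,i)-K^kf(y,j)|\le C\e^{-ct}(U(x)+U(y))\|f\|_{BL}.
\end{equation}

\noindent({\bf iii}) Conclusion. For $f\in C_b^\infty$ and $u\le t$, Taylor's formula gives $|(K-P_\dd)P_uf|\le C_t\dd^2\jb x^4$. The scheme has bounded fourth moments on bounded time intervals, so a telescoping sum gives $K^{\lfloor t/\dd\rfloor}f\to P_tf$ pointwise as $\dd\to0$. Uniform approximation extends this to bounded Lipschitz $f$. Thus \eqref{osc} holds for $P_t$ too.

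Both processes are Feller. By Lemma \ref{mom}, the Krylov--Bogoliubov theorem provides invariant measures with the stated moment bound. Uniqueness and the convergence estimates follow from \eqref{osc}.
\end{proof}

\section{Numerical Invariant Measure: Approximate Invariance}\label{s3}

In this section we estimate how far $\pi^\dd$ is from being invariant for $P_1$. Fix $p>0$. No contraction is used here: we need only ({\bf R}) and invariant probability measures $\pi^\dd$ of the scheme with $\pi^\dd(\jb x^p)\le C$.

For $r\ge0$ and $k=\lfloor r\rfloor$, let $B_r$ be the Banach space of $C^k$ functions on $E$ with norm
\[
\|f\|_r:=\max_{l\le k}\sup_{x,i}\frac{|\nn^lf(x,i)|}{\jb x^{p-r}}+\sup_{0<|x-y|\le1,\ i}\frac{|\nn^kf(x,i)-\nn^kf(y,i)|}{\jb x^{p-r}|x-y|^{r-k}}.
\]
The second term is omitted when $r$ is an integer. In this scale, regularity and growth always add up to $p$. We have $|\pi^\dd(f)|\le C\|f\|_0$ and, by the mean value theorem,
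\begin{equation}\label{int}
\|f\|_r\le C\|f\|_k^{k+1-r}\|f\|_{k+1}^{r-k}.
\end{equation}

\subsection{Modified Generators}

Let $\mathcal A_{x,i}=b(x,i)\cdot\nn+\frac12\sum_\nu(\si_\nu(x,i)\cdot\nn)^2$, regarded as an operator with constant coefficients. The Taylor series of $K_\dd$ in $\dd$ is $\sum_l\dd^lM_l$, where
\[
M_lf(x,i):=\sum_{u+v=l}\frac1{u!\,v!}\sum_j(Q(x)^v)_{ij}\,[\mathcal A_{x,i}^uf(\cdot,j)](x).
\]
Define differential operators $\Psi_l$ and $L_j$ through the formal series
\[
\sum_{l\ge0}\dd^l\Psi_l:=\sum_{k\ge0}\frac{(-1)^k}{k+1}\Big(\sum_{l\ge1}\dd^lM_l\Big)^k,\qquad L_j:=\sum_{l=0}^jM_{j+1-l}\Psi_l.
\]
Then $\log\sum_l\dd^lM_l=\sum_j\dd^{j+1}L_j$ formally, and $L_0=L$. The operators $M_l$ and $\Psi_l$ have order at most $2l$. Their coefficients, with all derivatives, are $O(\jb x^{2l})$. They therefore map $B_{k+2l}$ boundedly into $B_k$ for every integer $k\ge0$.

\begin{lem}\label{stat}
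For every integer $J\ge0$ and every $h\in\Sch$,
\[
\Big|\sum_{j=0}^J\dd^j\pi^\dd(L_jh)\Big|\le C\dd^{J+1}\|h\|_{2J+4}.
\]
\end{lem}

\begin{proof}
We first show that, for $f\in\Sch$ and integers $d\ge1$,
\begin{equation}\label{tay}
\Big\|Kf-\sum_{l<d}\dd^lM_lf\Big\|_0\le C\dd^d\|f\|_{2d}.
\end{equation}
Let $\|f\|_{2d}=1$ and $x_t=x+tb(x,i)+\si(x,i)W_t$, where $t\le\dd$. By linear growth, $\P(|x_t-x|>\jb x/2)\le C\dd^d$. Whatever the sign of $p-2d$, it follows that
\[
\E\jb{x_t}^{p-2d}\le C(\jb x^{p-2d}+\dd^d).
\]
If $\dd\jb x^2\le1$, Taylor's formula for $t\mapsto K_tf(x,i)$ bounds the remainder by
\[
C\dd^d\jb x^{2d}(\jb x^{p-2d}+\dd^d)\le C\dd^d\jb x^p.
\]
If $\dd\jb x^2>1$, we estimate the terms separately. We have $|Kf|\le C(\jb x^{p-2d}+\dd^d)$ and $\dd^l|M_lf|\le C\dd^l\jb x^{p-2d+2l}$, and each is at most $C\dd^d\jb x^p$. This proves \eqref{tay}.

Now take $f=\Psi_lh$ and $d=J+2-l$. Since $\pi^\dd(Kf-f)=0$,
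\[
\Big|\sum_{u=1}^{J+1-l}\dd^u\pi^\dd(M_u\Psi_lh)\Big|\le C\dd^{J+2-l}\|h\|_{2J+4}.
\]
Multiply by $\dd^{l-1}$ and sum over $0\le l\le J$.
\end{proof}

A priori, $L_j$ has order $2j+2$ and coefficients of size $\jb x^{2j+2}$. The next lemma shows that one of the two extra orders cancels and that the other points along the noise.

\begin{lem}\label{str}
For $j\ge1$,
\[
L_j=\sum_{|\alpha|\le2j}\Big(c_\alpha\pp^\alpha+\sum_\nu c_{\alpha,\nu}Z_\nu\pp^\alpha\Big).
\]
Here the $c_\alpha(x)$ are matrices acting on the regime variable and the $c_{\alpha,\nu}$ are scalar functions on $E$. These coefficients and all their derivatives are $O(\jb x^{2j})$.
\end{lem}

\begin{proof}
The operator $L_j$ is a linear combination of products $M_{l_1}\cdots M_{l_k}$ with $l_1+\dots+l_k=j+1$. Apply such a product to $f$ and expand by Leibniz' rule. Each resulting term is built from $j+1$ letters, a letter being $Q$, or $b\cdot\nn$, or a pair $(\si_\nu\cdot\nn)(\si_\nu\cdot\nn)$.

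Call each occurrence of $b$ or $\si_\nu$ a \emph{slot}. Every slot carries one derivative. This derivative falls either on $f$ or on a coefficient in a factor $M_l$ further to the right. It never falls within its own factor, where the coefficients are frozen.

Let $g$ be the number of slots whose coefficient is not differentiated. By ({\bf R}), the coefficient of the term and all its derivatives are $O(\jb x^g)$. Each differentiated slot uses up at least one derivative, so at most $g$ derivatives fall on $f$. Terms with $g\le2j$ therefore have the form $c_\alpha\pp^\alpha f$. They include all terms containing the letter $Q$.

If $g=2j+1$, there are two possibilities. In the first, the term has one letter $b\cdot\nn$ and $j\ge1$ pairs, and no coefficient is differentiated. In the second, it has $j+1$ pairs and exactly one slot is differentiated. The partner of that slot is then undifferentiated, and its derivative must fall on $f$, because the only differentiated coefficient lies in its own factor. In both cases some undifferentiated $\si_\nu$ has its derivative on $f$. The term is thus a sum of expressions $c_{\alpha,\nu}Z_\nu\pp^\alpha f$ of the required kind.

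If $g=2j+2$, all letters are pairs and no coefficient is differentiated. These terms combine as they would for constant coefficients. Their sum is the coefficient of $\dd^{j+1}$ in $\log\exp(\frac\dd2\sum_\nu(\si_\nu\cdot\nn)^2)$ with $\si$ frozen, which vanishes for $j\ge1$.
\end{proof}

\subsection{Loss of Two Derivatives per Order}

For an integer $k\ge0$ and functions $F,v$ on $[0,1]\times E$, define
\begin{align*}
\en F_k^2&:=\sup_{t\le1}\,\sup_E\int_0^t\hat P_{t-s}\big(\jb\cdot^{2(k-p)}F(s)^2\big)\d s,\\
\mathcal N_k(v)&:=\sup_{t\le1}\|v(t)\|_k+\sum_{|\alpha|\le k}\sum_\nu\en{Z_\nu\pp^\alpha v}_k.
\end{align*}

\begin{lem}\label{ene}
If $v\in C^1([0,1];\Sch)$ and $\pp_tv=Lv+F$, then
\[
\mathcal N_k(v)\le C\Big(\|v(0)\|_k+\sum_{|\alpha|\le k}\en{\pp^\alpha F}_k\Big).
\]
\end{lem}

\begin{proof}
The carr\'e du champ of $\hat L$ is
\[
\Gamma(u):=\hat L(u^2)-2u\hat Lu=\sum_\nu(Z_\nu u)^2+\frac\lambda N\sum_j(u(x,j)-u(x,i))^2.
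\]
With sums over $|\alpha|\le k$, put $\Phi=\sum(\pp^\alpha v)^2$, $\Gamma=\sum\Gamma(\pp^\alpha v)$ and $G=\sum(\pp^\alpha F)^2$.

For $|\alpha|\le k$, the difference $\pp^\alpha Lv-\hat L\pp^\alpha v$ at $(x,i)$ is a combination, with bounded coefficients, of
\[
\pp^{\alpha'}v(x,i),\qquad Z_\nu\pp^{\alpha'}v(x,i),\qquad\pp^{\alpha'}v(x,j)-\pp^{\alpha'}v(x,i),\qquad|\alpha'|\le k.
\]
Indeed, consider $\nn^2v[\si_\nu,\si_\nu]$. If exactly one $\si_\nu$ is differentiated, the other supplies $Z_\nu$, and at most $k$ further derivatives act on $v$. If both are differentiated, at most $k$ derivatives act on $v$ in all. The drift gives terms of the first kind. The switching gives terms of the third kind, since both rate matrices have zero row sums.

The square of this difference is therefore at most $C(\Phi+\Gamma)$. By Young's inequality,
\[
(\pp_t-\hat L)\Phi=-\Gamma+2\sum\pp^\alpha v\,\big(\pp^\alpha Lv-\hat L\pp^\alpha v+\pp^\alpha F\big)\le-\tfrac34\Gamma+C\Phi+G.
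\]
The weight $\omega=\jb x^{2(k-p)}$ satisfies $|Z_\nu\omega|+|\hat L\omega|\le C\omega$, and $|Z_\nu\Phi|\le2\sqrt{\Phi\Gamma}$. Hence
\[
(\pp_t-\hat L)(\omega\Phi)\le\omega\big(-\tfrac12\Gamma+C\Phi+G\big).
\]
All these functions belong to $\Sch$. Duhamel's formula applied to $\e^{-Ct}\omega\Phi$ gives, for $t\le1$,
\[
\omega\Phi(t)+\int_0^t\hat P_{t-s}(\omega\Gamma(s))\d s\le C\hat P_t(\omega\Phi(0))+C\int_0^t\hat P_{t-s}(\omega G(s))\d s.
\]
Taking suprema proves the lemma.
\end{proof}

For $g\in\Sch$, define
\[
v_0(t)=P_tg,\qquad v_j(t)=\int_0^tP_{t-s}\sum_{l=1}^jL_lv_{j-l}(s)\d s\quad(j\ge1),\qquad A_jg:=v_j(1).
\]
Then $v_j\in C^1([0,1];\Sch)$ and $\pp_tv_j=\sum_{l=0}^jL_lv_{j-l}$. For $l\ge1$ and $|\alpha|\le k$, Lemma \ref{str} and Leibniz' rule give
\[
|\pp^\alpha L_lv(x,i)|\le C\jb x^{2l}\sum_{|\alpha'|\le k+2l}\Big(\max_{i'}|\pp^{\alpha'}v(x,i')|+\sum_\nu|Z_\nu\pp^{\alpha'}v(x,i)|\Big).
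\]
Thus $\en{\pp^\alpha L_lv}_k\le C\mathcal N_{k+2l}(v)$. By Lemma \ref{ene} and induction on $j$,
\begin{equation}\label{loss}
\sup_{t\le1}\|v_j(t)\|_k\le\mathcal N_k(v_j)\le C\|g\|_{k+2j}\qquad\text{for all integers }j,k\ge0.
\end{equation}
This is the estimate on which the paper rests. Next, observe that
\[
\sum_{j=0}^J\dd^jA_jg-g=\int_0^1\sum_{j=0}^J\dd^j\sum_{l=0}^{J-j}\dd^lL_lv_j(t)\d t.
\]
Apply Lemma \ref{stat} to $h=v_j(t)$, with $J-j$ in place of $J$, and use \eqref{loss}. We obtain
\begin{equation}\label{smooth}
\Big|\pi^\dd\Big(g-\sum_{j=0}^J\dd^jA_jg\Big)\Big|\le C\dd^{J+1}\|g\|_{2J+4},\qquad g\in\Sch.
\end{equation}
The right-hand side still asks for two derivatives too many. This excess does not grow with $J$, so it can be removed by smoothing.

\begin{lem}\label{sm}
There are linear maps $S_\theta:B_0\to\Sch$, $\theta\ge1$, such that for every non-integer $r\in(0,p)$ and every integer $k\ge0$,
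\[
\|f-S_\theta f\|_k\le C\theta^{k-r}\|f\|_r\quad(k<r),\qquad\|S_\theta f\|_k\le C\theta^{k-r}\|f\|_r\quad(k>r).
\]
\end{lem}

\begin{proof}
Let $(\chi_l)_{l\ge0}$ be a smooth dyadic partition of unity, with $\jb x\asymp2^l$ on the support of $\chi_l$ and with derivatives bounded uniformly in $l$. Let $\psi$ be smooth and supported in the unit ball, with integral one and vanishing moments of orders $1,\dots,\lfloor p\rfloor$. Put $\psi_h=h^{-n}\psi(\cdot/h)$ and
\[
S_\theta f:=\sum_{2^l\le\theta}\chi_l\cdot(\psi_{h_l}*f),\qquad h_l:=2^l/\theta\le1.
\]
Let $\|f\|_r=1$. Consider $\psi_{h_l}*f-f$ if $k<r$, and $\psi_{h_l}*f$ if $k>r$. On the support of $\chi_l$, the usual mollifier estimates bound the derivatives of order at most $k$ of this function by
\[
Ch_l^{r-k}2^{l(p-r)}=C\theta^{k-r}2^{l(p-k)}.
\]
If $2^l>\theta$ and $k<r$, the derivatives of order at most $k$ of $\chi_lf$ are bounded by $C2^{l(p-r)}\le C\theta^{k-r}2^{l(p-k)}$. The supports have bounded overlap, so the lemma follows.
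\end{proof}

\begin{thm}\label{inv}
Let $r\in(0,p)$ be a non-integer and let $f\in B_r$. For $0\le j<r/2$ and $0\le s<r-2j$, the limit $A_jf:=\lim_lA_jS_{2^l}f$ exists in $B_s$, and $\|A_jf\|_s\le C\|f\|_r$. For every $a<r/2$,
\begin{equation}\label{ai}
\Big|\pi^\dd(f-P_1f)-\sum_{1\le j<r/2}\dd^j\pi^\dd(A_jf)\Big|\le C\dd^a\|f\|_r.
\end{equation}
\end{thm}

\begin{proof}
Let $\|f\|_r=1$ and $f_l=S_{2^{l+1}}f-S_{2^l}f$. Lemma \ref{sm} gives $\|f_l\|_k\le C2^{l(k-r)}$ for every integer $k\ge0$. By \eqref{loss} and \eqref{int}, $\|A_jf_l\|_s\le C2^{l(s+2j-r)}$, and likewise $\|A_jS_1f\|_s\le C$. This proves the first assertion. It also gives $A_0f=P_1f$ and, when $\theta$ is a power of $2$,
\[
\|A_jf-A_jS_\theta f\|_0\le C\theta^{2j-r},\qquad j<r/2.
\]

Choose $\vv\in(0,\frac12)$ with $r(\frac12-\vv)\ge a$, and an integer $J>r/2$ with $2\vv(J+2)\ge1$. Let $\theta$ be the power of $2$ with $\theta\le\dd^{\vv-1/2}<2\theta$. Then $\dd\theta^2\le\dd^{2\vv}\le1$. Apply \eqref{smooth} to $g=S_\theta f$. Its right-hand side is at most
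\[
C\dd^{J+1}\theta^{2J+4-r}=C\theta^{-r}\dd^{-1}(\dd\theta^2)^{J+2}\le C\theta^{-r}.
\]
For $j<r/2$, replacing $A_jg$ by $A_jf$ costs $C\dd^j\theta^{2j-r}\le C\theta^{-r}$. Replacing $g$ by $f$ costs the same. For $r/2<j\le J$, dropping the term $\dd^j\pi^\dd(A_jg)$ costs $C\dd^j\|g\|_{2j}\le C\theta^{-r}$. Since $\theta^{-r}\le C\dd^a$, we obtain \eqref{ai}.
\end{proof}

\section{Numerical Invariant Measure: Error Expansion}\label{s4}

We shall apply Theorem \ref{inv} to the solution of a Poisson equation. Its regularity comes from the following lemma, which is proved through an inequality of Doeblin--Fortet type.

\begin{lem}\label{gap}
Assume {\rm({\bf A}$_p$)}, and let $r\in(0,p)$ be a non-integer. Then
\[
\|P_tf-\pi(f)\|_r\le C\e^{-ct}\|f\|_r,\qquad f\in B_r,\ t\ge0.
\]
\end{lem}

\begin{proof}
Put $k=\lfloor r\rfloor$, $w=p-r>0$ and $|f|_l=\max_{l'\le l}\sup\jb x^{-w}|\nn^{l'}f|$. By \eqref{rep} and \eqref{flow}, $|P_tf|_k\le C_t|f|_k$, where $C_t$ is locally bounded in $t$. Moreover,
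\[
\nn^kP_tf=\E\big[\rho_t\,\nn^kf(\phi_t,\hat\Lambda_t)(\nn\phi_t)^{\otimes k}\big]+\sum_{l<k}\E\big[G_l\,\nn^lf(\phi_t,\hat\Lambda_t)\big],
\]
where each $G_l$ is a polynomial in $\rho_t$ and in the derivatives of $\rho_t$ and $\phi_t$.

Let $|x-y|\le1$. In the difference $\nn^kP_tf(x,i)-\nn^kP_tf(y,i)$, single out the term
\[
\E\Big[\rho_t(x)\big(\nn^kf(\phi_t(x),\hat\Lambda_t)-\nn^kf(\phi_t(y),\hat\Lambda_t)\big)(\nn\phi_t(x))^{\otimes k}\Big].
\]
By \eqref{flow} and the mean value theorem, the rest is at most $C_t|f|_k\jb x^w|x-y|$. Write $\E'$ for expectation under $\rho_t(x)\P$. Under this measure $(\phi_t(x),\phi_t(y))$ is $(X_t,\tilde X_t)$. The term singled out is therefore at most
\[
C\|f\|_r\,\E'\Big[|X_t-\tilde X_t|^{r-k}\,|\nn\phi_t(x)|^k\big(\jb{X_t}^w+\jb{\tilde X_t}^w\big)\Big].
\]
Lemma \ref{mom} gives $\E'(\jb{X_t}^p+\jb{\tilde X_t}^p)\le C\jb x^p$. Together with Fatou's lemma, it also gives $\E'|\nn\phi_t(x)|^p\le C\e^{-ct}$. Since $(r-k)+k+w=p$, H\"older's inequality bounds the last display by $C\e^{-ct}\|f\|_r\jb x^w|x-y|^{r-k}$. Hence
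\[
\|P_tf\|_r\le C\e^{-ct}\|f\|_r+C_t|f|_k.
\]
Interpolation on unit balls gives $|f|_k\le\vv\|f\|_r+C_\vv|f|_0$ for every $\vv>0$. So there is $T$ such that
\begin{equation}\label{df}
\|P_Tf\|_r\le\tfrac12\|f\|_r+C|f|_0.
\end{equation}

Constants belong to $B_r$, so we may assume that $\pi(f)=0$ and $\|f\|_r=1$. Let $d=\lfloor p\rfloor+1$. Lemma \ref{sm} gives $|f-S_\theta f|\le C\theta^{-r}\jb x^p$ and $\|S_\theta f\|_{BL}\le C\|S_\theta f\|_d\le C\theta^d$. By Theorem \ref{erg} and Lemma \ref{mom},
\[
|P_tf|\le C(\theta^{-r}+\theta^d\e^{-ct})\jb x^p.
\]
Optimizing in $\theta$ gives $|P_tf|\le C\e^{-c_1t}\jb x^p$ for some $c_1>0$. Lemma \ref{mom} also gives $|P_tf|\le C(\e^{-ct}\jb x^w+1)$. Use the former bound where $\jb x^r\le\e^{c_1t/2}$ and the latter elsewhere. This yields $|P_tf|_0\le C\e^{-ct}$. Now iterate \eqref{df} along $P_{lT}f$, and use the boundedness of $P_t$ on $B_r$ for $t\le T$.
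\end{proof}

We can now prove the main result.

\begin{thm}\label{exp}
Assume {\rm({\bf R})} and {\rm({\bf A}$_p$)}, and let $r\in(0,p)$ be a non-integer. There are bounded linear functionals $\pi_j$ on $B_r$, $0\le j<r/2$, with $\pi_0=\pi$, such that for every $a<r/2$ and all small $\dd$,
\[
\Big|\pi^\dd(f)-\sum_{0\le j<r/2}\dd^j\pi_j(f)\Big|\le C\dd^a\|f\|_r,\qquad f\in B_r.
\]
In particular, if $\kk>0$, then \eqref{main} holds for all $f\in C_b^\infty$ and all $a<\kk/2$.
\end{thm}

\begin{proof}
By Lemma \ref{gap}, the series $u=\sum_{l\ge0}(P_lf-\pi(f))$ converges in $B_r$. It satisfies $\|u\|_r\le C\|f\|_r$ and $u-P_1u=f-\pi(f)$. Theorem \ref{inv} applied to $u$ gives
\begin{equation}\label{rec}
\pi^\dd(f)=\pi(f)+\sum_{1\le j<r/2}\dd^j\pi^\dd(A_ju)+O(\dd^a\|f\|_r).
\end{equation}
For $r<2$ this is the assertion. We continue by induction on $\lceil r/2\rceil$. Choose $s$ with $(2a)\vee\lfloor r\rfloor<s<r$. For $1\le j<r/2$, the number $s-2j$ is a positive non-integer, and $\|A_ju\|_{s-2j}\le C\|f\|_r$. The induction hypothesis gives
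\[
\pi^\dd(A_ju)=\sum_{0\le l<r/2-j}\dd^l\pi_l(A_ju)+O(\dd^{a-j}\|f\|_r).
\]
Substitution into \eqref{rec} proves the expansion, with $\pi_l(f)=\sum_{j=1}^l\pi_{l-j}(A_ju)$ for $l\ge1$. Asymptotic expansions are unique, so the coefficients do not depend on the choice of $p$, $r$ or $s$.

Finally, given $a<\kk/2$, choose $2a<r<p<\kk$ with $r$ a positive non-integer. Then $C_b^\infty\subset B_r$, and the terms with $j\ge a$ are $O(\dd^a)$.
\end{proof}

Combining the theorem with Remark \ref{avg}, we obtain the following result under the averaging condition.

\begin{cor}\label{cor}
Assume {\rm({\bf R})}, {\rm({\bf H}$_2$)} and \eqref{av}, with $Q$ constant, and let $f\in C_b^\infty$.
\begin{enumerate}
\item[\rm(i)] If $\kk_0>2$, then $\pi^\dd(f)-\pi(f)=\dd\pi_1(f)+O(\dd^{1+\vv})$ for some $\vv>0$.
\item[\rm(ii)] If $\kk_0\le2$, then $\pi^\dd(f)-\pi(f)=O(\dd^a)$ for every $a<\kk_0/2$.
\end{enumerate}
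\end{cor}

\begin{rem}\label{rich}
For an integer $d\ge0$, let $w_1,\dots,w_{d+1}$ be the Richardson weights, defined by $\sum_lw_l=1$ and $\sum_lw_ll^j=0$ for $1\le j\le d$. By \eqref{main}, we have $\sum_lw_l\pi^{l\dd}(f)=\pi(f)+O(\dd^a)$ whenever $a\le d+1$ and $a<\kk/2$.
\end{rem}

\section{Numerical Invariant Measure: Sharpness of the Order}\label{s5}

Throughout this section, $Q$ is any constant irreducible rate matrix, and $\bb$ is any vector that satisfies \eqref{av} and has $\max\bb_i>0$. Thus $\kk_0\in(0,\infty)$, and by scaling $\bb$ every such value occurs. We write $\bb_*=\max|\bb_i|$. The letter $M$ denotes a large constant depending on $Q$ and $\bb$. The processes $W,B,B^0,B^1,B^2$ are independent scalar Brownian motions, independent of $\Lambda$. Superscripts on $X$ and $Y$ denote coordinates.

\subsection{Elliptic Noise Case}

Consider the linear, uniformly elliptic equation on $\R^3$
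\begin{equation}\label{lin}
\begin{aligned}
\d X^0&=\tfrac12\bb_\Lambda X^0\d t+\d B^0,\\
\d X^1&=(\tfrac12\bb_\Lambda-M)X^1\d t+X^0\d W+\d B^1,\\
\d X^2&=\big((\tfrac12\bb_\Lambda-2M)X^2+X^0\big)\d t+2X^1\d W+\d B^2.
\end{aligned}
\end{equation}
The mechanism is as follows. At distance $R$ from the origin, $\pi$ lives within distance $O(1)$ of the cone on which $D(x):=x_0x_2-x_1^2$ vanishes. The scheme misses this cone by about $\sqrt\dd R$. A smooth observable sees the difference once $R\gg\dd^{-1/2}$, and such distances have probability about $\dd^{\kk_0/2}$.

\begin{thm}\label{ell}
For \eqref{lin} with $M=2(1+\kk_0+\bb_*)$, we have $\kk=\kk_0$. For all $f$ outside a meagre subset of $C_b^\infty$, there is no polynomial $\mathcal P$ and no $a>\kk_0/2$ such that $\pi^\dd(f)=\mathcal P(\dd)+O(\dd^a)$ as $\dd\to0$.
\end{thm}

\begin{proof}
In the coordinates $(x_0,\vv x_1,\vv x_2)$, $0<\vv<1$, we have
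\[
2z\cdot\bar b=\bb_i|z|^2-2Mz_1^2-4Mz_2^2+2\vv z_0z_2,\qquad\|\bar\si\|^2=\vv^2z_0^2+4z_1^2.
\]
So ({\bf H}$_p$) holds for $p<\kk_0$, with $\bb_i+C\vv$ in place of $\bb_i$. Since $\eta_p$ is continuous in $\bb$, taking $\vv$ small gives ({\bf A}$_p$). Thus $\kk\ge\kk_0$.

\smallskip\noindent({\bf i}) The measure $\pi$ concentrates near the cone. Take $\Lambda$ stationary on $\R$, and put
\[
s_t^2:=\int_{-\infty}^t\exp\Big(\int_u^t\bb_{\Lambda_v}\d v\Big)\d u.
\]
This is finite by \eqref{av} and the ergodic theorem. Clearly $s_t^2\ge1/\bb_*$, and for $u\le t$,
\begin{equation}\label{st}
s_t^2\ge s_u^2\exp\Big(\int_u^t\bb_{\Lambda_v}\d v\Big)\ge s_u^2\,\e^{-\bb_*(t-u)}.
\end{equation}
Condition on $\Lambda$, and solve the three equations in turn by variation of constants from time $-\infty$. Then $X^0_t$ is $N(0,s_t^2)$. Because $M>\bb_*$, \eqref{st} shows that the integrals defining $X^1_t$ and $X^2_t$ converge, with conditional $L^2$ norms at most $Cs_t$. The resulting solution is stationary, so $(X_t,\Lambda_t)$ has law $\pi$.

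In It\^o's formula for $D(X)$ the terms in $\d W$ cancel, and
\[
\d D(X)=\big((\bb_\Lambda-2M)D(X)-1\big)\d t+X^2\d B^0-2X^1\d B^1+X^0\d B^2.
\]
Variation of constants and \eqref{st} show that $D(X_t)$ also has conditional $L^2$ norm at most $Cs_t$. Hence there is a constant $A$ such that the sets
\[
\Theta_R:=\{x:\ |x_0|\ge R/A,\ |x|\le AR,\ |D(x)|\le AR\},\qquad R\ge1,
\]
satisfy $\pi(\Theta_R\times\SS)\ge\frac12\P(R\le s_0<2R)$.

For $q>\kk_0$, \eqref{st} gives $\E s_0^q\ge c\,\e^{-\eta_qt}$ for all $t$, so $\E s_0^q=\infty$. It follows that, for each $q>\kk_0$, we have $\P(R\le s_0<2R)\ge R^{-q}$ for infinitely many dyadic $R$.

Choose $\chi\in C_c^\infty(\{x_0\ne0\})$ and $F\in C_c^\infty(\R)$, with values in $[0,1]$, such that
\[
f_R(x,i):=\chi(x/R)\,F(D(x)/R)
\]
equals $1$ on $\Theta_R\times\SS$. On the support of $\chi(\cdot/R)$, all derivatives of $D/R$ of order $\ge1$ are bounded uniformly in $R$. So $\{f_R\}_{R\ge1}$ is a bounded subset of $C_b^\infty$. For each $q>\kk_0$,
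\begin{equation}\label{low}
\pi(f_R)\ge\tfrac12R^{-q}\qquad\text{along a sequence }R\to\infty.
\end{equation}

\noindent({\bf ii}) The measure $\pi^\dd$ does not. We claim that, for $p<\kk_0$, small $\dd$ and $R\ge\dd^{-1/2}$,
\begin{equation}\label{up}
\pi^\dd(f_R)\le C(\sqrt\dd R)^{-1/2}R^{-p}.
\end{equation}
Run the stationary scheme for $k=\lceil1/\dd\rceil$ steps. Let $\mathscr G$ be generated by the initial value, the regimes and $B^0,B^1,B^2$. The sequence $(Y^0_l)$ is $\mathscr G$-measurable, and $\triangle W_0,\dots,\triangle W_{k-1}$ are independent of $\mathscr G$.

Given $\mathscr G$, the coordinate $Y^1_k$ is affine in these increments. The coefficient of $\triangle W_l$ is
\[
\gamma_l=Y^0_l\prod_{l<u<k}\big(1+\dd(\tfrac12\bb_{I_u}-M)\big),\qquad|\gamma_l|\ge c|Y_l^0|.
\]
The coordinate $Y^2_k$ is a polynomial of degree at most two. It contains no square $(\triangle W_l)^2$, since $Y^1_l$ depends only on earlier increments. So $D(Y_k)$ is a polynomial of degree at most two in which $(\triangle W_l)^2$ has coefficient $-\gamma_l^2$. Projecting onto the orthogonal family $(\triangle W_l)^2-\dd$ gives
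\[
\E[D(Y_k)^2\mid\mathscr G]\ge2\dd^2\sum_{l<k}\gamma_l^4\ge c\,\dd\min_{l<k}|Y^0_l|^4.
\]

If $f_R(Y_k,I_k)\ne0$, then $|Y^0_k|\ge c_1R$ and $|D(Y_k)|\le CR$, for a fixed $c_1>0$. The first of these events is in $\mathscr G$ and has probability at most $CR^{-p}$, by Theorem \ref{erg}. For each $l<k$, given the regimes, $Y^0_k$ is a bounded multiple of $Y^0_l$ plus a centred Gaussian variable of bounded variance. So, outside an event in $\mathscr G$ of probability at most $2k\e^{-cR^2}$, the inequality $|Y^0_k|\ge c_1R$ implies $\min_{l<k}|Y^0_l|\ge cR$. The conditional $L^2$ norm of $D(Y_k)$ is then at least $c\sqrt\dd R^2$.

The Carbery--Wright inequality \cite[Theorem 8]{CW} states that a nonzero polynomial $\zeta$ of degree at most two in independent Gaussian variables satisfies $\P(|\zeta|\le\vv\|\zeta\|_{L^2})\le C\vv^{1/2}$, with an absolute constant $C$. Applying it conditionally on $\mathscr G$ gives
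\[
\pi^\dd(f_R)\le C(\sqrt\dd R)^{-1/2}R^{-p}+2k\e^{-cR^2}.
\]
Since $k\le2R^2$, this proves \eqref{up}.

\smallskip\noindent({\bf iii}) Conclusion. Fix a rational $a>\kk_0/2$ and an integer $d\ge0$. With the weights of Remark \ref{rich}, put
\[
T_\dd f:=\dd^{-a}\Big(\sum_lw_l\pi^{l\dd}(f)-\pi(f)\Big).
\]
Choose $\vv\in(0,1)$ with $(2-2\vv)a>\kk_0$. Then choose $p<\kk_0<q$ with $q<p+\vv/2$ and $q<(2-2\vv)a$. For $\dd=R^{2\vv-2}$, \eqref{low} and \eqref{up} give
\[
|T_\dd f_R|\ge R^{(2-2\vv)a}\big(\tfrac12R^{-q}-CR^{-p-\vv/2}\big)\longrightarrow\infty
\]
along a sequence. Thus the functionals $T_\dd$, for small $\dd$, are not equicontinuous on $C_b^\infty$. By the Banach--Steinhaus theorem, $\{f:\sup_\dd|T_\dd f|<\infty\}$ is meagre.

Suppose that $\pi^\dd(f)=\mathcal P(\dd)+O(\dd^a)$ with $\deg\mathcal P\le d$. Then $\mathcal P(0)=\pi(f)$ by Theorem \ref{exp}, so $f$ lies in this meagre set. A countable union over $a$ and $d$ proves the second assertion. Since $C_b^\infty$ is a Baire space, Theorem \ref{exp} now forces $\kk\le\kk_0$.
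\end{proof}

\subsection{Degenerate Noise Case}

In Theorem \ref{ell} the loss is caused by the tails of $\pi$. The same loss can occur when $\pi$ has all moments, through the expansion of small errors alone. Let $h(x_1,x_2)=\e^{-x_1^2-x_2^2}(x_2-x_1^2)$, and consider
\begin{equation}\label{dg}
\begin{aligned}
\d X^1&=-MX^1\d t+\d W,\\
\d X^2&=(1-2MX^2)\d t+2X^1\d W,\\
\d X^3&=\tfrac12\bb_\Lambda X^3\d t+h(X^1,X^2)\d B.
\end{aligned}
\end{equation}
Here $2z\cdot\bar b=-2Mz_1^2-4Mz_2^2+\bb_iz_3^2$ and $\|\bar\si\|^2\le C(z_1^2+z_2^2)$, with $C$ independent of $M$. Fix $M$ so large that ({\bf H}$_p$) holds for all $p\le\kk_0\vee2$, with exactly the given $\bb$.

\begin{thm}\label{deg}
For \eqref{dg}, $\pi$ has moments of all orders. Let $d=\lceil\kk_0/2\rceil$ and $f=x_3^{2d}/(1+x_3^{2d})$. Then, for every $a<\kk_0/2$ and all small $\dd$,
\[
c\,\dd^{\kk_0/2}\le\pi^\dd(f)-\pi(f)\le C\dd^a.
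\]
If $\kk_0=2d$, the lower bound improves to $c\,\dd^{\kk_0/2}\log(1/\dd)$. In either case, no polynomial in $\dd$ approximates $\pi^\dd(f)$ to within $o(\dd^{\kk_0/2})$, and $\kk=\kk_0$.
\end{thm}

\begin{proof}
The process $X^2-(X^1)^2$ solves $\dot u=-2Mu$. Hence $\pi$ is the product of $\mu$ and the law of $(\zeta,\zeta^2,0)$, where $\zeta$ is $N(0,\frac1{2M})$. In particular, $\pi(f)=0$.

\smallskip\noindent({\bf i}) The injected error. Take the stationary scheme indexed by $k\in\mathbb Z$, and put $D_k=Y^2_k-(Y^1_k)^2$. Direct calculation gives
\[
D_{k+1}=(1-2M\dd)D_k+\big(\dd-(\triangle W_k)^2\big)+2M\dd Y^1_k\triangle W_k-M^2\dd^2(Y^1_k)^2.
\]
The variables $Y^1_k$ are Gaussian with bounded variance. Sum the recursion and apply Burkholder's inequality. The first forcing term contributes $O(\sqrt\dd)$ in every $L^q$, with variance asymptotic to $\dd/(2M)$. The other two contribute $O(\dd)$. Thus $\|D_k\|_{L^2}\ge c\sqrt\dd$ and $\|D_k\|_{L^q}\le C_q\sqrt\dd$.

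The laws of $(Y^1_k,Y^2_k)$ are tight, uniformly in $\dd$. By Cauchy--Schwarz, at least half of $\E D_k^2$ therefore comes from a fixed ball. So $h_k:=h(Y^1_k,Y^2_k)$ satisfies
\begin{equation}\label{hk}
\|h_k\|_{L^2}\ge c\sqrt\dd,\qquad\|h_k\|_{L^q}\le C_q\sqrt\dd.
\end{equation}
Given $(h_k)$ and $(I_k)$, the variable $Y^3_0$ is centred Gaussian with variance
\[
\Sigma=\dd\sum_{k\ge0}G_k^2h_{-k-1}^2,\qquad G_k:=\prod_{l=1}^k\big(1+\tfrac\dd2\bb_{I_{-l}}\big).
\]
The sequences $(G_k)$ and $(h_k)$ are independent. By \eqref{av} and the ergodic theorem, $G_k\to0$ exponentially fast, almost surely. Over any $\lceil1/\dd\rceil$ consecutive steps, $G_k$ changes by a bounded factor.

\smallskip\noindent({\bf ii}) Its amplification. The reversed chain has rate matrix $Q^*=(\mu_jq_{ji}/\mu_i)$. The matrix $Q^*+\frac p2\mathrm{diag}(\bb)$ also has Perron--Frobenius eigenvalue $-\eta_p$, with a positive eigenvector $\xi^*$ that depends continuously on $p$. Put $H_k=G_k^p\,\xi^*_{I_{-k-1}}$. Locally uniformly in $p$,
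\begin{equation}\label{mart}
\E[H_{k+1}\mid I_{-1},\dots,I_{-k-1}]=\big(1-\dd\eta_p+O(\dd^2)\big)H_k.
\end{equation}

For $p<\kk_0$, this gives $\E G_k^p\le C\e^{-ck\dd}$. Split $\Sigma$ into blocks of $\lceil1/\dd\rceil$ terms. By \eqref{hk} and independence, the $\frac p2$-th moment of the $l$-th block is at most $C\e^{-cl}\dd^{p/2}$. Sum over the blocks, by Minkowski's inequality if $p\ge2$ and by subadditivity otherwise. We get $\E\Sigma^{p/2}\le C\dd^{p/2}$. As $f\le|x_3|^p$, the upper bound follows.

For the lower bound take $p=\kk_0+\sqrt\dd$. By concavity, $\eta_p\le-c\sqrt\dd$. So \eqref{mart} makes $(H_k)$ a submartingale for small $\dd$. Let $1\le t\le\dd^{-1/2}$ and $\tau=\min\{k:G_k\ge t\}$. Then $H_{k\wedge\tau}\le Ct^p$, and $H_k\to0$ almost surely. Optional stopping gives
\[
\P(\tau<\infty)\ge ct^{-p}\ge ct^{-\kk_0}.
\]
On $\{\tau<\infty\}$ we have $\Sigma\ge ct^2\Sigma'$, where
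\[
\Sigma':=\dd\sum_{\tau\le k<\tau+\lceil1/\dd\rceil}h_{-k-1}^2.
\]
By \eqref{hk}, given the regimes, $\Sigma'$ has mean at least $c\dd$ and $L^2$ norm at most $C\dd$. The Paley--Zygmund inequality then provides $c_0\in(0,1)$ such that
\[
\P\big(|Y^3_0|\ge c_0t\sqrt\dd\big)\ge ct^{-\kk_0},\qquad1\le t\le\dd^{-1/2}.
\]
Therefore
\[
\pi^\dd(f)\ge c\,\dd^{\kk_0/2}\int_{c_0\sqrt\dd}^{c_0}u^{2d-1-\kk_0}\d u,
\]
which gives both lower bounds.

Finally, suppose that $\pi^\dd(f)=\mathcal P(\dd)+o(\dd^{\kk_0/2})$ for a polynomial $\mathcal P$. The upper bound forces $\mathcal P(\dd)=O(\dd^d)$, and this contradicts the lower bound in either case. Theorem \ref{exp} then gives $\kk\le\kk_0$, and Remark \ref{avg} gives $\kk\ge\kk_0$.
\end{proof}

In \eqref{dg}, the coordinate $Y^1_k$ has stationary variance $1/(2M-M^2\dd)$. The error on $\cos x_1$ is thus of exact order $\dd$. Together with Corollary \ref{cor} and Theorem \ref{deg}, this settles question (i) under the averaging condition.

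\begin{cor}\label{fin}
Fix $Q$ and $\bb$ as in this section. Consider the exponents $a$ such that $\pi^\dd(f)-\pi(f)=O(\dd^a)$ for every equation satisfying {\rm({\bf R})} and {\rm({\bf H}$_2$)}, in any dimension, and every $f\in C_b^\infty$. Their supremum is $\min\{1,\kk_0/2\}$. The exponent $a=1$ is among them if and only if $\eta_2>0$.
\end{cor}

\begin{exa}
Take the switching data of \cite[Example 2.3]{BSY},
\[
Q=\begin{pmatrix}-4&4\\ \gamma&-\gamma\end{pmatrix},\qquad\bb=(2,-1).
\]
It is noted there that the earlier M-matrix criterion covers $\gamma\in(0,1)$, whereas the averaging condition covers $\gamma\in(0,2)$. Since
\[
\det\big(Q+\tfrac p2\mathrm{diag}(\bb)\big)=\tfrac p2(4-2\gamma-p),
\]
we have $\kk_0=4-2\gamma$. By Corollary \ref{fin}, the worst-case order over equations with these data is $\min\{1,2-\gamma\}$. Order one is guaranteed for $\gamma<1$. At $\gamma=1$ the error can be as large as $\dd\log(1/\dd)$, and the order tends to zero as $\gamma\uparrow2$. First-order accuracy is thus lost on exactly the range of parameters that the averaging condition adds.
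\end{exa}

\begin{rem}
Theorem \ref{exp} makes no claim at the endpoint $a=\kk/2$, and Theorem \ref{deg} shows that the expansion can fail there. We have not treated infinitely many regimes or coefficients of superlinear growth.
\end{rem}

\begin{thebibliography}{99}\small

\bibitem{BSY} J. Bao, J. Shao, C. Yuan, Approximation of invariant measures for regime-switching diffusions, \emph{Potential Anal.} 44 (2016), 707--727. Numbering follows arXiv:1409.6445.

\bibitem{BGM} J.-B. Bardet, H. Gu\'erin, F. Malrieu, Long time behavior of diffusions with Markov switching, \emph{ALEA} 7 (2010), 151--170.

\bibitem{CW} A. Carbery, J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$, \emph{Math. Res. Lett.} 8 (2001), 233--248.

\bibitem{CH} B. Cloez, M. Hairer, Exponential ergodicity for Markov processes with random switching, \emph{Bernoulli} 21 (2015), 505--536.

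\bibitem{CDO} D. Crisan, P. Dobson, M. Ottobre, Uniform in time estimates for the weak error of the Euler method for SDEs and a pathwise approach to derivative estimates for diffusion semigroups, \emph{Trans. Amer. Math. Soc.} 374 (2021); arXiv:1905.03524.

\bibitem{DF} A. Debussche, E. Faou, Weak backward error analysis for SDEs, \emph{SIAM J. Numer. Anal.} 50 (2012), 1735--1752.

\bibitem{SY} B. de Saporta, J.-F. Yao, Tail of a linear diffusion with Markov switching, \emph{Ann. Appl. Probab.} 15 (2005), 992--1018.

\bibitem{HM} M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in \emph{Seminar on Stochastic Analysis, Random Fields and Applications VI}, Birkh\"auser, 2011, 109--117.

\bibitem{HMS} M. Hairer, J. C. Mattingly, M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, \emph{Probab. Theory Related Fields} 149 (2011), 223--259.

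\bibitem{Ke} A. Kebaier, Statistical Romberg extrapolation: a new variance reduction method and applications to option pricing, \emph{Ann. Appl. Probab.} 15 (2005), 2681--2705.

\bibitem{Kh} R. Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{Ku} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge University Press, 1990.

\bibitem{LMYY} X. Li, Q. Ma, H. Yang, C. Yuan, The numerical invariant measure of stochastic differential equations with Markovian switching, \emph{SIAM J. Numer. Anal.} 56 (2018); arXiv:1804.02128.

\bibitem{LX} W. Liu, J. Xu, Numerical approximations to invariant measures of hybrid stochastic differential equations with superlinear coefficients via the backward Euler--Maruyama method, arXiv:2509.25799.

\bibitem{MY} X. Mao, C. Yuan, \emph{Stochastic Differential Equations with Markovian Switching}, Imperial College Press, 2006.

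\bibitem{MST} J. C. Mattingly, A. M. Stuart, M. V. Tretyakov, Convergence of numerical time-averaging and stationary measures via Poisson equations, \emph{SIAM J. Numer. Anal.} 48 (2010), 552--577.

\bibitem{Sh} J. Shao, Invariant measures and Euler--Maruyama's approximations of state-dependent regime-switching diffusions, \emph{SIAM J. Control Optim.} 56 (2018); arXiv:1710.09168.

\bibitem{Sa} A. Sharma, Switching Hamiltonian Monte Carlo for sampling from mixture distributions, arXiv:2606.13234.

\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{T} D. Talay, Second-order discretization schemes of stochastic differential systems for the computation of the invariant law, \emph{Stochastics Stochastics Rep.} 29 (1990), 13--36.

\bibitem{TT} D. Talay, L. Tubaro, Expansion of the global error for numerical schemes solving stochastic differential equations, \emph{Stochastic Anal. Appl.} 8 (1990), 483--509.

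\bibitem{Tr} M. V. Tretyakov, Sampling from mixture distributions based on regime-switching diffusions, arXiv:2407.13389.

\bibitem{YL} H. Yang, X. Li, Explicit approximations for nonlinear switching diffusion systems in finite and infinite horizons, arXiv:2112.03772.

\bibitem{YZ} G. Yin, C. Zhu, \emph{Hybrid Switching Diffusions: Properties and Applications}, Springer, 2010.

\end{thebibliography}
\end{document}
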